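\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\bl}{{\bar\lambda}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Short Proof of a Harnack-Type Inequality for a Curvature Equation on a Half Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35B45}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack-type inequality of Gluck, Guo and Zhang for positive solutions of
\[
\Delta u+K(x)u^{\frac{n+2}{n-2}}=0\ \text{ in } B_1^+,\qquad
\partial_n u=c\,u^{\frac n{n-2}}\ \text{ on } B_1\cap\partial\R^n_+,
\]
where $n\ge4$. One integration by parts against a principal eigenfunction replaces all six applications of the method of moving spheres in the original proof. The hypotheses on $K$ are unchanged, and the constant $c$ no longer has to be small.
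\end{abstract}

\maketitle

\section{Introduction}

Prescribing the scalar curvature within a conformal class leads to an elliptic equation with critical exponent. On a manifold with boundary one may prescribe the boundary mean curvature as well, which adds a critical boundary condition; see Escobar \cite{E} and Han--Li \cite{HL}. Solutions of these problems can concentrate, and compactness theorems depend on local estimates that limit the concentration. The local model considered here is
\begin{equation}\label{eq:main}
\begin{cases}
\Delta u+K(x)u^{\frac{n+2}{n-2}}=0,\quad u>0 &\text{in } B_1^+=B_1\cap\R^n_+,\\
\partial_n u=c\,u^{\frac n{n-2}} &\text{on } \partial'B_1^+=B_1\cap\partial\R^n_+,
\end{cases}
\end{equation}
and the estimate in question is the Harnack-type inequality
\begin{equation}\label{eq:harnack}
\Big(\max_{\overline{B_{1/3}^+}}u\Big)\Big(\min_{\overline{B_{2/3}^+}}u\Big)\le C.
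\end{equation}

In the absence of a boundary, such inequalities go back to Schoen (see \cite{SZ}) and Chen--Lin \cite{CL}. On the half ball, Li--Zhang \cite{LZ} treated constant $K$ and $c$, and L.~Zhang \cite{Z09} treated variable coefficients when $n=3$. For $n\ge4$, Gluck, Guo and Zhang \cite{GGZ} proved \eqref{eq:harnack} when $c$ is a constant less than a small $\epsilon>0$ and $K$ satisfies the following conditions on $\overline{B_1^+}$.
\begin{enumerate}[label=(K\arabic*),leftmargin=5em]
\item\label{K1} $K\in C^{n-2}$ and $|\nabla^jK|\le C_0|\nabla K|^{\frac{n-2-j}{n-3}}$ for $j=1,\dots,n-2$.
\item\label{K2} $K\ge\Lambda^{-1}$ and $\|\nabla K\|_{C^{n-2}}\le\Lambda$.
\item\label{K3} $K$ is independent of $x_n$.
\end{enumerate}
We prove their theorem with an arbitrary upper bound in place of $\epsilon$.

\begin{thm}\label{thm:main}
Let $n\ge4$ and $\bar c\ge0$. Suppose that $K$ satisfies \ref{K1}--\ref{K3} and that $c$ is a constant in $(-\infty,\bar c\,]$. Then every solution of \eqref{eq:main} satisfies \eqref{eq:harnack} with $C=C(n,\Lambda,C_0,\bar c)$.
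\end{thm}

Taking $\bar c=1$ gives \cite[Theorem 1]{GGZ}. The proof in \cite{GGZ} moves spheres three times for blow-up away from the boundary and three more times for blow-up near it. Each application needs its own barrier, and four of the barriers rest on pointwise estimates of Green potentials. Here we compare a blow-up solution with its Kelvin transform in a single sphere, and we do not try to show that their difference has a sign. We truncate the difference and choose the radius so that the result is orthogonal to the principal eigenfunction of its linear equation. Integration against this eigenfunction leaves two main terms. The first comes from the truncation and is bounded below by the minimum of the solution. The second comes from $K$, and its leading part is nonnegative. Together they give \eqref{eq:harnack}. The only outside results needed are the classification theorems of \cite{CGS,LZhu}, on which \cite{GGZ} also relies, and linear elliptic theory \cite{GT}.

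Several ingredients are borrowed. The selection of blow-up points is a variant of Schoen's. Comparison with a Kelvin transform whose center is displaced along $\nabla K$ comes from \cite{CL,Z02,GGZ}. It is observed in \cite{Z09,GGZ} that only the region where the solution is comparable to its transform matters, and that a distant boundary contributes with a favorable sign. Fixing a parameter by orthogonality is customary in Lyapunov--Schmidt reduction, and \eqref{eq:I} below plays the role of the Kazdan--Warner obstruction. Other proofs of Harnack-type inequalities without moving spheres, based on first-contact arguments, were recently given by Y.~R.-Y.~Zhang \cite{Zh26} for critical $p$-Laplace equations and by Batista--Joaquim \cite{BJ}, following He, Sun and Wang, for the homogeneous Neumann problem. Those two papers cover neither $K=K(x)$ nor $c\ne0$, and we do not use them.

Section \ref{sec:selection} produces the blow-up limit. Section \ref{sec:sphere} selects the sphere and derives an integral inequality, from which Theorem \ref{thm:main} follows in Section \ref{sec:proof}. The appendix records standard facts about principal eigenfunctions.

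We write $p=\frac{n+2}{n-2}$, $q=\frac n{n-2}$, $y^*=y/|y|^2$ and $v^*(y)=|y|^{2-n}v(y^*)$. Solutions are classical, and hence positive and $C^2$ up to the flat boundary. We pass to subsequences freely and always take $i$ large. Constants $C$ may depend on the blow-up sequence, but not on $i$ or on the parameters $\lambda,\theta$ below. Constants $C_\theta$ may also depend on $\theta$.

\section{Rescaling and Selection}\label{sec:selection}

If Theorem \ref{thm:main} is false, there are solutions $u_i$, with data $K_i,c_i$ satisfying its hypotheses for fixed $\Lambda,C_0,\bar c$, such that
\begin{equation}\label{eq:fail}
\Big(\max_{\overline{B_{1/3}^+}}u_i\Big)\Big(\min_{\overline{B_{2/3}^+}}u_i\Big)\to\infty.
\end{equation}
In particular the first factor tends to infinity. Since we assume no upper bound for $K_i$ and no lower bound for $c_i$, we measure concentration by
\[
G_i=|\nabla\log u_i|+K_i^{1/2}u_i^{2/(n-2)}.
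\]
Let $x_i$ maximize $(\frac12-|x|)G_i(x)$ over $\overline{B_{1/2}^+}$. Put $M_i=u_i(x_i)$, $\Gamma_i=G_i(x_i)$ and $\sigma_i=\frac12(\frac12-|x_i|)$. Then
\begin{equation}\label{eq:selection}
\Gamma_i\ge\sigma_i\Gamma_i\ge \frac1C\Big(\max_{\overline{B_{1/3}^+}}u_i\Big)^{\frac2{n-2}}\to\infty,
\qquad G_i\le2\Gamma_i\ \text{ in } B(x_i,\sigma_i)\cap\overline{\R^n_+}.
\end{equation}
We may assume that one of the following holds.
\begin{enumerate}[label=Case \arabic*:,leftmargin=5em]
\item $\Gamma_ix_{in}\to\infty$. Put $\Omega=\R^n$ and $\bar x_i=x_i$.
\item $\Gamma_ix_{in}$ is bounded. Put $\Omega=\R^n_+$ and $\bar x_i=x_i-x_{in}e_n$.
\end{enumerate}
Set $T_i=\Gamma_i\bar x_{in}$, so that $T_i\to\infty$ in Case 1 and $T_i=0$ in Case 2. With $\kappa_i=M_i^{4/(n-2)}\Gamma_i^{-2}$, define
\[
v_i(y)=M_i^{-1}u_i(\bar x_i+\Gamma_i^{-1}y),\qquad
H_i(y)=\kappa_iK_i(\bar x_i+\Gamma_i^{-1}y),\qquad b_i=\kappa_i^{1/2}c_i.
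\]
On $\{|y|\le\Gamma_i/6,\ y_n\ge-T_i\}$ we have
\begin{equation}\label{eq:vi}
-\Delta v_i=H_iv_i^p,\qquad \partial_nv_i=b_iv_i^q\ \text{ where } y_n=-T_i,\qquad
v_i\ge m_i:=M_i^{-1}\min_{\overline{B_{2/3}^+}}u_i.
\end{equation}
The points $y_i=\Gamma_i(x_i-\bar x_i)$ are bounded, and
\begin{equation}\label{eq:normal}
v_i(y_i)=1,\qquad |\nabla v_i(y_i)|+H_i(y_i)^{1/2}=1.
\end{equation}
By \ref{K2}, $\kappa_i\le\Lambda H_i(y_i)\le\Lambda$. Hence
\begin{equation}\label{eq:coeff}
|\nabla H_i|\le C\Gamma_i^{-1},\qquad 0<H_i\le C,\qquad b_i\le\bar c\,\big(\Lambda H_i(y_i)\big)^{1/2}\le C,
\end{equation}
and, by \eqref{eq:fail} and \eqref{eq:selection},
\begin{equation}\label{eq:large}
m_i\Gamma_i^{n-2}=\kappa_i^{-\frac{n-2}4}\,\Gamma_i^{\frac{n-2}2}\min_{\overline{B_{2/3}^+}}u_i\to\infty.
\end{equation}
This is the statement that we shall contradict.

By \eqref{eq:selection}, $|\nabla\log v_i|\le2$ on any given compact subset of $\overline\Omega$. So $v_i$, $1/v_i$ and $\nabla v_i$ are locally bounded, and in Case 2 the boundary condition bounds $|b_i|$. By elliptic estimates, $v_i\to U>0$ in $C^2_{\rm loc}(\overline\Omega)$, where
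\[
-\Delta U=hU^p\ \text{ in }\Omega,\qquad \partial_nU=bU^q\ \text{ on }\partial\Omega\ \text{ (Case 2 only)},
\]
with constants $h=\lim H_i(y_i)\ge0$ and $b=\lim b_i$. By \eqref{eq:normal}, $U$ is not constant. If $h=0$, Liouville's theorem excludes Case 1 and, after even reflection, excludes $b=0$; thus $b<0$ by \eqref{eq:coeff}. The classification theorems, which require no condition at infinity, state that every positive classical solution has the form
\begin{equation}\label{eq:bubble}
U(y)=a\big(\beta+|y-z|^2\big)^{-\frac{n-2}2},\qquad a>0,\quad z\in\R^n,
\end{equation}
in each of the three remaining situations:
\begin{itemize}
\item $\Omega=\R^n$ and $h>0$, where $\beta>0$ (Caffarelli--Gidas--Spruck \cite{CGS});
\item $\Omega=\R^n_+$, $h>0$ and $b\in\R$, where $\beta>0$ (Li--Zhu \cite{LZhu});
\item $\Omega=\R^n_+$, $h=0$ and $b<0$, where $\beta=0$ and $z_n<0$ (Li--Zhu \cite{LZhu}; see also \cite{Ou}).
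\end{itemize}
Since $U$ decays at infinity, $m_i\to0$.

Write $\nabla H_i(0)=d_i\omega_i$ with $d_i\ge0$ and $|\omega_i|=1$. By \ref{K3} we may take $\omega_i\perp e_n$, and we may assume $\omega_i\to e$. Assumption \ref{K1} enters only through the next lemma.

\begin{lem}\label{lem:flat}
For every $\theta>0$ and every $y$ in the domain of $H_i$,
\[
|H_i(y)-H_i(0)-d_i\,\omega_i\cdot y|\le\theta d_i|y|+C_\theta\Gamma_i^{2-n}|y|^{n-2}.
\]
\end{lem}

\begin{proof}
Let $\delta=|\nabla K_i(\bar x_i)|$ and $s=|y|/\Gamma_i$. By Taylor's theorem and \ref{K1}, the left side is at most
\[
C\kappa_i\sum_{j=2}^{n-2}\delta^{\frac{n-2-j}{n-3}}s^j
=C\kappa_i\sum_{j=2}^{n-2}(\delta s)^{\frac{n-2-j}{n-3}}(s^{n-2})^{\frac{j-1}{n-3}}.
\]
Apply Young's inequality, and use $\kappa_i\delta s=d_i|y|$ and $\kappa_i\le\Lambda$.
\end{proof}

\section{An Integral Inequality from a Single Sphere}\label{sec:sphere}

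Let $D=B_1\cap\Omega$ and $\partial'D=B_1\cap\partial\Omega$; the latter set is empty in Case 1. For bounded functions $V$ on $D$ and $W$ on $\partial'D$, the problem
\begin{equation}\label{eq:eigen}
-\Delta\phi-V\phi=\mu\phi\ \text{ in }D,\qquad
\partial_n\phi=W\phi\ \text{ on }\partial'D,\qquad
\phi=0\ \text{ where }|y|=1
\end{equation}
has exactly one weak solution $(\mu,\phi)$ with $\phi>0$ in $D$ and $\|\phi\|_{L^2}=1$. We call $\phi$ the principal eigenfunction of $(V,W)$. It depends continuously on $(V,W)$ in the sense of Lemma \ref{lem:eigen}.

\subsection{The Limit Profile}

With $z$ and $\beta$ as in \eqref{eq:bubble}, put
\[
\xi=e+z_ne_n,\qquad y_0=z-\xi\in\partial\R^n_+,\qquad \bl=(\beta+|\xi|^2)^{1/2}.
\]
The dilations of $U$ about $y_0$ are
\[
U_\lambda(y):=\lambda^{\frac{n-2}2}U(y_0+\lambda y)
=a\big(\bl^2/\lambda-2\xi\cdot y+\lambda|y|^2\big)^{-\frac{n-2}2}.
\]
From this formula, $U_\lambda^*=U_{\bl^2/\lambda}$, and
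\begin{equation}\label{eq:sign}
U_\lambda^*-U_\lambda\ \text{ has the sign of }\ \bl-\lambda\ \text{ in } D.
\end{equation}
Also, $\partial_\lambda U_\lambda|_{\lambda=\bl}$ is a positive multiple of $(1-|y|^2)U_\bl^q$. Let $\psi$ be this function normalized in $L^2(D)$. Every $U_\lambda$ solves the same problem as $U$. Differentiating that problem in $\lambda$ shows that
\begin{equation}\label{eq:psi}
\psi\ \text{ is the principal eigenfunction of }\ \big(phU_\bl^{p-1},\,qbU_\bl^{q-1}\big).
\end{equation}
Reflection across $e^\perp$ preserves $D$, and both $U_\bl$ and $\psi$ are larger at a point of $D$ with $e\cdot y>0$ than at its mirror image. Therefore
\begin{equation}\label{eq:I}
I:=\int_D(e\cdot y)\big(|y|^{-2}-1\big)U_\bl^p\,\psi\,dy>0.
\end{equation}

\subsection{The Truncated Difference}

For $\lambda\in[\bl/2,2\bl]$ set
\[
v(y)=\lambda^{\frac{n-2}2}v_i(y_0+\lambda y),\qquad H(y)=H_i(y_0+\lambda y),\qquad
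\tau=T_i/\lambda,\qquad w=v^*-v.
\]
We suppress the dependence of these and the following objects on $i$ and $\lambda$. On $\overline D$, the functions $v$, $1/v$ and $|\nabla v|$ are bounded by $C$. Inversion maps the excluded half space $\{y_n<-\tau\}$ onto
\[
N=\{y:\ y_n<-\tau|y|^2\}.
\]
In Case 1, $N$ is a ball of radius $1/(2\tau)\to0$ that touches the origin from below. In Case 2, $N$ is the lower half space and does not meet $\overline D$.

Let $r_i=\varepsilon m_i^{1/(n-2)}$, where $\varepsilon>0$ is a constant. Then $r_i\to0$, and $r_i\Gamma_i\to\infty$ by \eqref{eq:large}. So $w$ is defined on $\overline D\setminus(N\cup B_{r_i/2})$, and there $w\ge C^{-1}m_i|y|^{2-n}-C$ by \eqref{eq:vi}. Fix $\varepsilon$, independent of $i$ and $\lambda$, so small that on this set
\begin{equation}\label{eq:core}
w\ge1\quad\text{where } |y|\le r_i.
\end{equation}
Put $\Sigma=\overline D\setminus(N\cup B_{r_i})$, and let $\nu=-(e_n+2\tau y)$ be the unit normal of $\partial N$ pointing into $N$. On $\partial N$ we have $y\cdot\nu=-\tau|y|^2$ and $\partial_\nu y^*=-|y|^{-2}e_n$. Thus \eqref{eq:vi} becomes
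\begin{equation}\label{eq:kelvin}
-\Delta v^*=H(y^*)(v^*)^p\ \text{ in }\Sigma,\qquad
\partial_\nu v^*=(n-2)\tau v^*-b_i(v^*)^q\ \text{ on }\Sigma\cap\partial N.
\end{equation}
In Case 2 the last equation reads $\partial_nv^*=b_i(v^*)^q$.

On $\Sigma$ define
\begin{gather*}
\zeta=\max\{1-w,0\},\qquad Q=\zeta\,\big(H(y^*)-H(y)\big)v^p,\\
V=\frac{2\zeta}{1+\zeta}\,H(y^*)\,\frac{(v^*)^p-v^p}{v^*-v},\qquad
W=\frac{2\zeta}{1+\zeta}\,b_i\,\frac{(v^*)^q-v^q}{v^*-v}.
\end{gather*}
The difference quotients are read as derivatives where $v^*=v$, and $W$ is used only on $\partial'D$. Extend all four functions by zero to $\overline D$. Where $\zeta>0$ we have $0<v^*<v+1\le C$, so $\zeta$, $V$ and $W$ are uniformly bounded. The truncated difference is
\[
f=\tfrac12(1-\zeta^2).
\]
It equals $w-w^2/2$ where $w<1$ and $1/2$ elsewhere, so on $\Sigma$ it has the sign of $w$. By \eqref{eq:core}, $f\in C^{1,1}(\overline D\setminus N)$. On $\Sigma$,
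\[
\nabla f=\zeta\nabla w,\qquad -\Delta f=-\zeta\Delta w+|\nabla\zeta|^2\ \text{ a.e.},\qquad
\zeta w=\frac{2\zeta}{1+\zeta}\,f.
\]
Consequently
\begin{equation}\label{eq:f}
\begin{cases}
-\Delta f-Vf=Q+|\nabla\zeta|^2&\text{a.e. in }D\setminus N,\\
\partial_nf=Wf&\text{on }\partial'D,\\
f=0&\text{where }|y|=1.
\end{cases}
\end{equation}
Let $\phi$ be the principal eigenfunction of $(V,W)$, and let $\mu$ be its eigenvalue.

\begin{prop}\label{prop:key}
There are $\lambda_i\to\bl$ such that the following hold for $\lambda=\lambda_i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_Df\phi=0$. Moreover $\zeta\to1$ locally uniformly in $\overline D\setminus\{0\}$, and $\phi\to\psi$ uniformly in $\overline D$.
\item $\int_\Sigma\big(Q+|\nabla\zeta|^2\big)\phi\le0$.
\end{enumerate}
\end{prop}

\subsection{Choice of the Radius}

\begin{proof}[Proof of Proposition \ref{prop:key}(a)]
Let $F_i(\lambda)=\int_Df\phi$. For fixed $i$, the bounded functions $f,V,W$ depend continuously on $\lambda$ in the sense of almost everywhere convergence. By Lemma \ref{lem:eigen}, $F_i$ is continuous.

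Now fix $\lambda\ne\bl$ and let $i\to\infty$. Then $w\to U_\lambda^*-U_\lambda$ locally uniformly in $\overline D\setminus\{0\}$, so $f,V,W$ converge almost everywhere. By Lemma \ref{lem:eigen}, $\phi$ converges uniformly to a function that is positive in $D$. By \eqref{eq:sign}, $\lim_iF_i(\lambda)$ is positive if $\lambda<\bl$ and negative if $\lambda>\bl$. The intermediate value theorem therefore gives zeros $\lambda_i$ of $F_i$ with $\lambda_i\to\bl$.

For $\lambda=\lambda_i$ we have $w\to0$, and hence $\zeta\to1$, locally uniformly in $\overline D\setminus\{0\}$. So $(V,W)$ converges almost everywhere to the pair in \eqref{eq:psi}, and $\phi\to\psi$ by Lemma \ref{lem:eigen}.
\end{proof}

\subsection{Integration by Parts}

\begin{proof}[Proof of Proposition \ref{prop:key}(b)]
In Case 2, testing \eqref{eq:f} with $\phi$ and \eqref{eq:eigen} with $f$ gives
\[
\int_\Sigma\big(Q+|\nabla\zeta|^2\big)\phi=\mu\int_Df\phi=0.
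\]

In Case 1 we apply Green's formula separately on $D\setminus N$ and on $N$, where $f=\frac12$ and $V=0$. The traces on $\partial N$ from outside $N$ satisfy $\partial_\nu f=\zeta\partial_\nu w$ and $\frac12-f=\frac12\zeta^2$. Hence
\begin{equation}\label{eq:green}
0=\mu\int_Df\phi=\int_\Sigma\big(Q+|\nabla\zeta|^2\big)\phi
+\int_{\Sigma\cap\partial N}\zeta\Big(\phi\,\partial_\nu w+\frac\zeta2\,\partial_\nu\phi\Big).
\end{equation}
It suffices to show that the last integrand is nonnegative.

The superharmonic function $v^*$ attains its minimum over $\Sigma$ on $\partial\Sigma$. Where $|y|=1$ we have $v^*=v\ge1/C$, and where $|y|=r_i$ we have $v^*\ge1$. At any other boundary minimum point $\partial_\nu v^*\le0$. Since $\tau\to\infty$ and $b_i\le C$, \eqref{eq:kelvin} forces $v^*\ge1$ at such a point. Thus $v^*\ge1/C$ on $\Sigma$.

At points of $\partial N$ where $\zeta>0$ we also have $v^*\le C$, so \eqref{eq:kelvin} gives $\partial_\nu w\ge\tau/C-C\to\infty$. On $\partial N$ we have $\phi\ge1/C$ by part (a), and $|\nabla\phi|\le C$ by Lemma \ref{lem:eigen}. Since $\zeta\le C$, the last integrand in \eqref{eq:green} is nonnegative for large $i$.
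\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\lambda=\lambda_i$. We bound each of the two terms in Proposition \ref{prop:key}(b) from below.

The gradient term controls the capacity of $B_{r_i}$. Let $\eta$ be a unit vector with $\eta_n>0$. The segment from $r_i\eta$ to $\eta/2$ lies in $\Sigma$. We have $\zeta(r_i\eta)=0$ by \eqref{eq:core}, and $\zeta(\eta/2)\ge\frac12$ by Proposition \ref{prop:key}(a). By the Cauchy--Schwarz inequality,
\[
\frac14\le\Big(\int_{r_i}^{1/2}|\nabla\zeta(s\eta)|\,ds\Big)^2
\le\frac{r_i^{2-n}}{n-2}\int_{r_i}^{1/2}|\nabla\zeta(s\eta)|^2s^{n-1}\,ds.
\]
Since $\phi\to\psi$ uniformly, $\phi\ge1/C$ on $B_{1/2}^+$. Integrating in $\eta$ and recalling that $r_i^{n-2}=\varepsilon^{n-2}m_i$, we get
\begin{equation}\label{eq:gain}
\int_\Sigma|\nabla\zeta|^2\phi\ge\frac{m_i}C.
\end{equation}

For the other term, let $y\in\Sigma$ and apply Lemma \ref{lem:flat} at the points $y_0+\lambda_iy^*$ and $y_0+\lambda_iy$. Both have norm at most $C/|y|$, so
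\[
H(y^*)-H(y)\ge\lambda_id_i(\omega_i\cdot y)\big(|y|^{-2}-1\big)-C\theta d_i|y|^{-1}-C_\theta\Gamma_i^{2-n}|y|^{2-n}.
\]
Multiply by $\zeta v^p\phi$. This function is nonnegative and uniformly bounded, vanishes off $\Sigma$, and converges almost everywhere in $D$ to $U_\bl^p\psi$. As $|y|^{-1}$ and $|y|^{2-n}$ are integrable on $D$, dominated convergence gives
\[
\int_\Sigma Q\phi\ge d_i\big(\bl I+o(1)-C\theta\big)-C_\theta\Gamma_i^{2-n}.
\]
By \eqref{eq:I} we can fix $\theta$ so small that the coefficient of $d_i$ is positive for large $i$. Then, whatever the size of $d_i\ge0$,
\begin{equation}\label{eq:loss}
\int_\Sigma Q\phi\ge-C\Gamma_i^{2-n}.
\end{equation}
Proposition \ref{prop:key}(b), \eqref{eq:gain} and \eqref{eq:loss} yield $m_i\le C\Gamma_i^{2-n}$. This contradicts \eqref{eq:large} and proves Theorem \ref{thm:main}. \qed

\section{Appendix}

\subsection{Principal Eigenfunctions}

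\begin{lem}\label{lem:eigen}
Let $D$ be $B_1$ or $B_1^+$, and let $V\in L^\infty(D)$ and $W\in L^\infty(\partial'D)$. Problem \eqref{eq:eigen} has exactly one weak solution $(\mu,\phi)\in\R\times H^1(D)$ with $\phi\ge0$ and $\|\phi\|_{L^2}=1$, and $\phi>0$ in $D$. If $V_k,W_k$ are uniformly bounded and converge to $V,W$ almost everywhere on $D$ and $\partial'D$ respectively, then $\phi_k\to\phi$ in $C(\overline D)$. If $D=B_1$, the $\phi_k$ are also bounded in $H^2(D)\cap C^1(\overline D)$.
\end{lem}

\begin{proof}
Suppose $D=B_1^+$. If $\phi,\varphi\in H^1(D)$ vanish where $|y|=1$, then
\[
\int_{\partial'D}W\phi\varphi=-\int_DW(y')\,\partial_n(\phi\varphi),\qquad y=(y',y_n).
\]
Extend $V$ evenly and put $g(y)=-\operatorname{sgn}(y_n)W(y')$. Even reflection then identifies the solutions of \eqref{eq:eigen} with the even Dirichlet eigenfunctions on $B_1$ of
\[
L\phi=\Delta\phi+\partial_n(g\phi)-g\,\partial_n\phi+V\phi.
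\]
If $D=B_1$, take $g=0$ and omit the reflection.

The operator $L$ is self-adjoint and has bounded coefficients. So the least eigenvalue of $-L$ is simple and has a positive eigenfunction \cite[Theorem 8.38]{GT}. In the reflected case this eigenfunction is even, by simplicity. By orthogonality, no other eigenvalue has a nonnegative eigenfunction. This proves existence and uniqueness.

A bound on the coefficients bounds $|\mu|$ and $\|\phi\|_{H^1}$ through the Rayleigh quotient. It also bounds $\phi$ in some $C^\alpha(\overline{B_1})$ \cite[Theorems 8.15 and 8.29]{GT}. Hence every subsequence of $\phi_k$ has a further subsequence that converges, uniformly and weakly in $H^1$, to a nonnegative normalized eigenfunction of the limit problem. By uniqueness the limit is $\phi$. Finally, if $D=B_1$ then $\Delta\phi_k$ is uniformly bounded, and the $W^{2,s}$ estimates \cite[Theorem 9.15 and Lemma 9.17]{GT} with $s>n$ give the last assertion.
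\end{proof}

\end{document}
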